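# The cost of the Strong Arnold Property: sharp forcing bounds and vertex deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin proved that if the SAP zero forcing number $Z_{\rm SAP}(G)$ is zero, then every matrix with graph $G$ has the Strong Arnold Property, so $M(G)=\xi(G)$. He also proved $M(G)-\xi(G)\le Z_{\rm vc}(G)$. We prove that every graph satisfies
$$\binom{M(G)-\xi(G)+1}{2}\le Z_{\rm SAP}(G),$$
and that equality is attained for every possible pair of values $(\xi,M)$. The same inequality holds for the Colin de Verdière parameters $\nu$ and $\mu$. It is a case of a bound that is never worse than $Z_{\rm vc}$, and that can be constant while $Z_{\rm vc}$ is linear in the number of vertices. The method also settles a question of Barioli, Fallat and Hogben: the inequality $\xi(G)\le\xi(G-v)+1$ fails for a graph on ten vertices, but $\xi(G)\le \xi(G-v)+2$ always holds.

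## 1. Introduction

For a graph $G$ on $n$ vertices, $\mathcal S(G)$ is the set of real symmetric matrices $A=(a_{ij})$ whose off-diagonal entries are nonzero exactly on the edges of $G$. For $A\in\mathcal S(G)$ put
$$W(A)=\{X=X^T:\ AX=0,\ \ X_{ij}=0\text{ if }i=j\text{ or }ij\in E(G)\}.$$
The matrix $A$ has the *Strong Arnold Property* (SAP) if $W(A)=0$.

Let $M(G)$ be the maximum nullity in $\mathcal S(G)$. Let $M_+(G)$ be the maximum over its positive semidefinite members. Let $M_\mu(G)$ be the maximum over its members with nonpositive off-diagonal entries and exactly one negative eigenvalue. Requiring the SAP in these three definitions gives $\xi(G)$, $\nu(G)$ and $\mu(G)$.

### Lin's game

In the SAP zero forcing game [1], each non-edge of $G$ is blue or white. Call a vertex $j$ *$k$-white* if $jk$ is a white non-edge, and *$k$-blue* otherwise. There are two rules.

* **(T)** If a $k$-blue vertex $i$ has exactly one $k$-white neighbour $j$, then $jk$ turns blue.
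* **(C)** If the graph of white non-edges inside a neighbourhood $N(i)$ has an odd cycle as a component, then this cycle turns blue.

In the semidefinite game, (T) is replaced by a stronger rule **(T+)**. There $j$ need only be the unique neighbour of $i$ in one component of the subgraph of $G$ induced by the $k$-white vertices. A superscript $+$ on a forcing parameter refers to this game.

A set of non-edges is *forcing* if, starting with it blue, the rules can turn all non-edges blue. The least size of a forcing set is $Z_{\rm SAP}(G)$.

For $B\subseteq V(G)$, let $\overline{cl}(B)$ be the set of non-edges meeting $B$. The parameter $Z_{\rm vc}(G)$ is the least $|B|$ for which $\overline{cl}(B)$ is forcing, under the restriction that (T) is never used with $i\in B$ and $ik$ a non-edge.

### Previous results

Lin [1] proved the following.

1. If $Z_{\rm SAP}(G)=0$, then every matrix in $\mathcal S(G)$ has the SAP, so $M=\xi$, $M_+=\nu$ and $M_\mu=\mu$. If $Z^+_{\rm SAP}(G)=0$, then $M_+=\nu$ (Theorems 2.6 and 2.15).
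2. Every graph satisfies $M-\xi\le Z_{\rm vc}$ and $M_+-\nu\le Z^\ell_{\rm vc}$ (Theorems 3.2 and 3.6). Here $Z_{\rm vc}^\ell$ uses a rule intermediate between (T) and (T+). Remark 3.7 there notes that the proof does not work for (T+).
3. If $Z_{\rm SAP}(G-v)=0$, then $\xi(G)\le\xi(G-v)+1$ (Corollary 2.11). Barioli, Fallat and Hogben [2] had asked whether this inequality always holds.

Later work treats the analogue of the first result for the strong spectral property [4] and a rooted analogue of $\xi$ [5]. Hall [6] proved degree lower bounds on $\nu$, including $\nu\ge\delta$. I know of no earlier improvement of the three results above.

### New results

Let
$$\tau(z)=\max\Big\{r\in\mathbb Z_{\ge0}:\binom{r+1}2\le z\Big\}\le\sqrt{2z}.$$
We use two ways of measuring how far $\overline{cl}(B)$ is from being forcing.

* $Z_{\rm SAP}(G,B)$ is the least number of non-edges that must be added to $\overline{cl}(B)$ to obtain a forcing set.
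* $Z_{\rm loc}(G,B)$ is the least $d$ for which the following is possible. Start with $\overline{cl}(B)$ blue and visit each vertex once, in some order. During the visit to $v$, apply the rules freely anywhere in $G$, and colour by hand at most $d$ non-edges at $v$. All non-edges at $v$ must be blue when the visit ends.

Write $Z_{\rm loc}(G)=Z_{\rm loc}(G,\emptyset)$ and
$$Z_*(G)=\min_{B\subseteq V(G)}\Big(|B|+\min\big\{\tau(Z_{\rm SAP}(G,B)),\ 2Z_{\rm loc}(G,B)\big\}\Big).$$
Directly from the definitions,
$$Z_*\le\min\{Z_{\rm vc},\ \tau(Z_{\rm SAP}),\ 2Z_{\rm loc}\},\qquad Z_*^+\le Z^\ell_{\rm vc}.$$

**Theorem 1.** *Let $A\in\mathcal S(G)$. Then $\dim W(A)\le Z_{\rm SAP}(G)$. Every neighbourhood of $A$ contains a matrix $A'\in\mathcal S(G)$ that has the SAP, has the same number of negative eigenvalues as $A$, and satisfies*
$$\operatorname{null}A-\operatorname{null}A'\le\min\{\tau(\dim W(A)),\ Z_*(G)\}.$$
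*If $A$ is positive semidefinite, the same holds with $Z^+_{\rm SAP}$ and $Z^+_*$. Consequently, every graph satisfies*
$$M-\xi\le Z_*,\qquad M_\mu-\mu\le Z_*,\qquad M_+-\nu\le Z_*^+.$$

In particular,
$$\binom{M-\xi+1}2\le Z_{\rm SAP},\qquad \binom{M_+-\nu+1}2\le Z^+_{\rm SAP},\qquad \binom{M_\mu-\mu+1}2\le Z_{\rm SAP},\tag{1}$$
and
$$M-\xi\le 2Z_{\rm loc}.\tag{2}$$

Lin's first result is the case of forcing number zero. His second result follows without the restriction on (T), and now extends to the rule (T+) and to $\mu$. The next theorem shows that the new bounds are sharp and that the gain is unbounded.

**Theorem 2.**

*(a) For all $1\le k\le m$ there is a graph with $\xi=\nu=k$ and $M=M_+=m$ for which the first two inequalities in (1) are equalities.*

*(b) For every $d\ge1$ there is a graph with $Z_{\rm loc}=d$ for which (2) is an equality.*

*(c) For every $s\ge1$ there is a graph on $4s$ vertices with $Z_{\rm vc}\ge s$, $Z_{\rm SAP}=s$ and $Z_*\le2$.*

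Finally, we answer the question from [2].

**Theorem 3.** *Let $v$ be a vertex of a graph $G$ with at least two vertices.*

*(a) $\xi(G)\le\xi(G-v)+2$.*

*(b) If $Z_{\rm SAP}(G-v)\le\xi(G-v)+2$, then $\xi(G)\le\xi(G-v)+1$.*

*(c) Both statements are sharp. For each $k\ge3$ there is a graph $G$ on $k+7$ vertices with a vertex $v$ such that*
$$\xi(G-v)=k,\qquad Z_{\rm SAP}(G-v)=k+3,\qquad \xi(G)=k+2.$$

**Method and credit.** We reduce Theorem 1 to finding a regular zero of a system of quadratic forms. A diagonal scaling turns this into a problem about a graph, which we solve by induction using a maximal independent set.

Lemma 4, and with it the bound on $\dim W(A)$, is implicit in [1]. Lemma 5 adapts the transversality arguments of Colin de Verdière (see [7]) and of the bifurcation lemma [8] to a starting matrix without the SAP. Lemma 7 uses the standard degeneration to initial terms from Gröbner basis theory. Proposition 8(c) uses a greedy orthogonal representation in the manner of [9], followed by a triangularity argument as in [6]. To my recollection, L. Mitchell used such representations for complements of degenerate graphs.

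**Notation.** We write $\langle X,Y\rangle=\operatorname{tr}(X^TY)$ and $E_{ij}=e_ie_j^T+e_je_i^T$. The indicator vector of a set $Q$ is $\mathbf 1_Q$. For a graph $H$, let $U(H)=\operatorname{span}\{E_{ij}:ij\in E(H)\}$.

## 2. Forcing and perturbation

**Lemma 4.** *Suppose $X\in W(A)$ vanishes on all blue non-edges. Then it still does after an application of (T) or (C). If $A$ is positive semidefinite, the same holds for (T+).*

*Proof.* The column $x=Xe_k$ is a null vector of $A$ supported on the $k$-white vertices. For (T), row $i$ of $Ax=0$ reads $a_{ij}X_{jk}=0$.

For (T+), write $x=\sum x_K$ over the components $K$ of the $k$-white subgraph. Then $0=x^TAx=\sum x_K^TAx_K$. Hence each $Ax_K=0$, and row $i$ again gives $X_{jk}=0$.

For (C), let $k$ lie on the cycle, with cycle neighbours $j$ and $j'$. Then $0=(AX)_{ik}=a_{ij}X_{jk}+a_{ij'}X_{j'k}$. So the numbers $a_{ij}a_{ik}X_{jk}$ on consecutive edges $jk$ of the cycle are negatives of each other. Since the cycle is odd, they all vanish. ∎

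Let $U$ be a finite-dimensional real vector space and $F:\mathbb R^N\to U^*$ a polynomial map. A zero $x$ of $F$ is *regular* if the derivative of $F$ at $x$ is onto. Equivalently, for each nonzero $X\in U$, the scalar function $F(\cdot)(X)$ has nonzero gradient at $x$. We use the implicit function theorem in the following form.

> **(IFT)** If $F_t(x)$ is polynomial in $(t,x)$ and $x_0$ is a regular zero of $F_0$, then for all small $t$ the map $F_t$ has a regular zero $x_t$, with $x_t\to x_0$ as $t\to0$.

Let $n_+$ and $n_-$ count positive and negative eigenvalues.

**Lemma 5.** *Let $A\in\mathcal S(G)$, and let $S$ be a symmetric matrix such that*
$$AS=0,\qquad S\perp W(A),\qquad XS\ne0\ \text{ for all nonzero }X\in W(A).$$
*Then every neighbourhood of $A$ contains a matrix $A'\in\mathcal S(G)$ with the SAP and with $n_\pm(A')=n_\pm(A)+n_\pm(S)$.*

*Proof.* Let $U=U(\overline G)$. For $Y,Z\in\mathbb R^{n\times n}$, define $F_t(Y,Z)\in U^*$ by
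$$F_t(Y,Z)(X)=\langle X,\ YA+AY^T+tYAY^T+ZSZ^T\rangle .$$
The gradients of this expression in $Y$ and $Z$ are
$$2X(I+tY)A\qquad\text{and}\qquad 2XZS.\tag{3}$$

The map $X\mapsto XA$ on $U$ has kernel $W(A)$, on which $\langle X,S\rangle$ vanishes. So there is $Y_0$ with $\langle X,S\rangle=-2\langle XA,Y_0\rangle$ for all $X\in U$. This says that $F_0(Y_0,I)=0$. The zero is regular, because $XA=XS=0$ implies $X=0$.

By (IFT), $F_t$ has regular zeros $(Y_t,Z_t)\to(Y_0,I)$. For small $t>0$ put
$$A'=(I+tY_t)A(I+tY_t)^T+tZ_tSZ_t^T .$$
For $X\in U$ we have $\langle X,A'\rangle=tF_t(Y_t,Z_t)(X)=0$, so $A'$ vanishes on the non-edges. Also $A'\to A$ as $t\to 0$. Hence $A'\in\mathcal S(G)$ for small $t$.

Let $\Pi$ be the orthogonal projection onto $\ker A$, and put $T=(I+tY_t)(I-\Pi)+Z_t\Pi$. Then $T\to I$, and
$$TA=(I+tY_t)A,\qquad TS=Z_tS,\qquad A'=T(A+tS)T^T.$$
Since $AS=0$, Sylvester's law gives the stated inertia.

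Finally, let $X\in W(A')$. Then $XT(A+tS)=0$. Multiplying on the right by $I-\Pi$ and by $\Pi$ gives $XTA=XTS=0$. So both gradients (3) vanish at $(Y_t,Z_t)$, and regularity gives $X=0$. ∎

## 3. Frames

In this section, $W$ is any linear space of real symmetric $n\times n$ matrices with zero diagonal. A *frame* for $W$ is a matrix $R\in\mathbb R^{n\times r}$ such that
$$\operatorname{tr}(R^TXR)=0\quad\text{and}\quad XR\neq0\qquad\text{for all nonzero }X\in W.$$
Equivalently, $R$ is a regular zero of the map $\Phi:\mathbb R^{n\times r}\to W^*$ given by $\Phi(R)(X)=\operatorname{tr}(R^TXR)$.

The identity matrix is a frame. Let $\rho(W)$ be the least number of columns of a frame, with $\rho(0)=0$. For $B\subseteq[n]$, let $W^B$ consist of the members of $W$ whose rows indexed by $B$ vanish. Put
$$d_i(W)=\dim W^{[i-1]}-\dim W^{[i]}.$$

**Lemma 6.** *Suppose $p\in\mathbb R^n$ satisfies $p^TXp=0$ for all $X\in W$. Let $W'=\{X\in W:Xp=0\}$. Then $\rho(W)\le1+\rho(W')$.*

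*Proof.* Let $R_0$ be a frame for $W'$ with $\rho(W')$ columns. For $y\in\mathbb R^n$ and $R$ of the same size as $R_0$, define $F_t(y,R)\in W^*$ by
$$F_t(y,R)(X)=2y^TXp+t^2y^TXy+\operatorname{tr}(R^TXR).$$
The functional $X\mapsto\operatorname{tr}(R_0^TXR_0)$ vanishes on the kernel $W'$ of $X\mapsto Xp$. Hence $F_0(y_0,R_0)=0$ for some $y_0$. The gradients there are $2Xp$ and $2XR_0$, and both vanish only for $X=0$.

By (IFT), $F_t$ has a regular zero $(y,R)$ for some $t\ne0$. We have the identity
$$\Phi\big([\,p+t^2y\ \ \ tR\,]\big)=t^2F_t(y,R),$$
and $(y,R)\mapsto[\,p+t^2y\ \ tR\,]$ is an invertible affine map. So $[\,p+t^2y\ \ tR\,]$ is a frame for $W$. ∎

**Lemma 7.** *There is a graph $H$ on $[n]$ with $\dim W$ edges such that $\rho(W)\le\rho(U(H))$ and each vertex $i$ has exactly $d_i(W)$ neighbours $j>i$.*

*Proof.* Order the pairs $ij$ with $i<j$ lexicographically. The *leading pair* of a nonzero $X\in W$ is the first pair at which $X$ is nonzero. Let the edges of $H$ be all leading pairs that occur.

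By Gaussian elimination, $W$ has a basis $(X_e)_{e\in E(H)}$ in which $X_e$ has leading pair $e$ and leading entry $1$. The space $W^{[i]}$ is spanned by the $X_e$ with $\min e>i$. This gives both counts.

Put $\omega(ij)=2^{n-i}+2^{n-j}$, which strictly decreases along our order. For $t\ne0$, let $D_t$ be the diagonal matrix with entries $t^{-2^{n-i}}$, and let
$$X_e(t)=t^{\omega(e)}D_tX_eD_t.$$
The entry of $X_e(t)$ at a pair $f$ is $t^{\omega(e)-\omega(f)}(X_e)_f$, and its diagonal is zero. So $X_e(t)$ is a polynomial in $t$ with $X_e(0)=E_e$.

Define
$$F_t(R)=\big(\operatorname{tr}(R^TX_e(t)R)\big)_{e\in E(H)}.$$
A frame for $U(H)$ is a regular zero of $F_0$. By (IFT), $F_t$ has a regular zero $R$ of the same size for some $t\neq0$. Since $F_t(R)_e=t^{\omega(e)}\Phi(D_tR)(X_e)$, the matrix $D_tR$ is a frame for $W$. ∎

**Proposition 8.**

*(a) $\rho(W)\le|B|+\rho(W^B)$ for every $B\subseteq[n]$.*

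*(b) $\binom{\rho(W)+1}2\le\dim W$.*

*(c) $\rho(W)\le2\max_i d_i(W)$.*

*Proof.* (a) Apply Lemma 6 successively with $p=e_b$ for $b\in B$. This is allowed because all diagonals vanish.

(b) We use induction on $w=\dim W$. The case $w=0$ is trivial. Let $w\ge1$. By Lemma 7 we may assume that $W=U(H)$, where $H$ has $w$ edges. Put $r=\rho(W)$.

Take a maximal independent set $J$ of $H$, and let $C=[n]\setminus J$. The set $C$ is nonempty and meets every edge. Hence $W^C=0$, and (a) gives $r\le|C|$.

Let $p=\mathbf 1_J$. Since $J$ is independent, $p^TXp=0$ for all $X\in W$. By maximality, each $c\in C$ has a neighbour $j\in J$, and $E_{cj}\,p=e_c$. So the kernel $W'$ of $X\mapsto Xp$ has dimension at most $w-|C|<w$.

Lemma 6 gives $\rho(W')\ge r-1$. By induction,
$$\binom r2\le\dim W'\le w-|C|\le w-r .$$
Therefore $\binom{r+1}2\le w$.

(c) Let $d=\max_i d_i(W)$. If $d=0$, then $W=0$. Otherwise, by Lemma 7, we may assume that $W=U(H)$, where each vertex of $H$ has at most $d$ later neighbours.

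Choose vectors $r_n,r_{n-1},\dots,r_1\in\mathbb R^{2d}$ in this order, subject to two conditions:

* $r_i$ is orthogonal to $r_j$ for each later neighbour $j$ of $i$;
* $r_i$ lies outside the span of every set of at most $d-1$ vectors already chosen.

The first condition defines a subspace of dimension at least $d$. Finitely many subspaces of smaller dimension cannot cover it, so the choice is possible. Any $d$ or fewer of the resulting vectors are linearly independent.

Let $R$ have rows $r_i^T$. For each edge $ij$ we have $\operatorname{tr}(R^TE_{ij}R)=2r_i^Tr_j=0$. If $0\neq X\in W$ has first nonzero row $i$, then row $i$ of $XR$ is $\sum_{j>i}X_{ij}r_j^T$. This is a nontrivial combination of at most $d$ of the vectors, so it is nonzero. Thus $R$ is a frame. ∎

## 4. Proof of Theorem 1

Let $W=W(A)$ and $B\subseteq V(G)$. Every member of $W^B$ vanishes on $\overline{cl}(B)$. If $\overline{cl}(B)\cup F$ is forcing, then Lemma 4 shows that restriction to the entries in $F$ is injective on $W^B$. Hence
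$$\dim W^B\le Z_{\rm SAP}(G,B).$$
Taking $B=\emptyset$ gives the first assertion.

Next let $d=Z_{\rm loc}(G,B)$, and number the vertices in the order of the visits. Suppose $X\in W^{B\cup[i-1]}$ vanishes on the at most $d$ non-edges coloured by hand during visit $i$. Then $X$ vanishes on $\overline{cl}(B)$ and on every non-edge coloured by hand up to the end of that visit. By Lemma 4 it vanishes on all non-edges that are blue at that time, so its row $i$ is zero. Thus $d_i(W^B)\le d$ for all $i$.

Renumbering the vertices does not change $\rho$. Proposition 8 therefore gives
$$\rho(W)\le\min\{\tau(\dim W),\ Z_*(G)\}.$$

Let $R$ be a frame for $W$ with $\rho(W)$ columns, and let $\Pi$ be the orthogonal projection onto $\ker A$. Since $X\Pi=\Pi X=X$ for $X\in W$, the matrix $R_1=\Pi R$ is also a frame.

Put $S=R_1R_1^T$. Then $AS=0$ and $S\perp W$. As $S$ and $R_1$ have the same range, $XS\ne0$ for all nonzero $X\in W$. Moreover, $S$ is positive semidefinite of rank at most $\rho(W)$. Lemma 5 now gives the required $A'$.

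If $A$ is positive semidefinite, Lemma 4 allows (T+) throughout, and $A'$ is again positive semidefinite. In all cases, a sufficiently close $A'$ has the same signs as $A$ on the edges. Applying the result to matrices attaining $M$, $M_\mu$ and $M_+$ gives the three inequalities. ∎

## 5. Proof of Theorem 2

In ordinary zero forcing, a blue vertex with exactly one white neighbour turns that neighbour blue. A *zero forcing set* is a vertex set from which this rule turns all vertices blue.

**Lemma 9.** *Let $L$ be a zero forcing set of $G$. Then the non-edges inside $L$ form a forcing set. If $L$ can be ordered so that each vertex has at most $d$ later non-neighbours in $L$, then $Z_{\rm loc}(G)\le d$.*

*Proof.* Whenever all of $L$ is $k$-blue, rule (T) turns all non-edges at $k$ blue. Apply this first to each $k\in L$, and then to each $k\notin L$.

For the second statement, visit $L$ first, in the given order. At each of these visits, colour by hand the non-edges to later vertices of $L$. The same argument applies. ∎

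We use two further facts.

* If $G$ is the union of $s$ cliques $Q_i$, then the matrix $\sum\mathbf 1_{Q_i}\mathbf 1_{Q_i}^T$ shows that $M_+(G)\ge n-s$.
* $\xi(G)\le\lfloor Z\rfloor(G)$ [3]. Here $\lfloor Z\rfloor$ is the least size of a zero forcing set when one extra move is allowed: a blue vertex that has no white neighbour and has not yet forced may *hop*, that is, force any one white vertex.

**(a)** Let $s=m-k+1$. Let $G$ be the join of $K_{k-1}$ with $s$ disjoint edges $x_iy_i$. It is a union of $s$ cliques, so $M\ge M_+\ge k-1+s=m$.

Start with $K_{k-1}$ and $x_1$ blue. For each $i$ in turn, let $x_i$ force $y_i$, and, if $i<s$, let $y_i$ hop to $x_{i+1}$. This gives $\nu\le\xi\le k$.

Lemma 9 with $L=V(K_{k-1})\cup\{x_1,\dots,x_s\}$ gives $Z^+_{\rm SAP}\le Z_{\rm SAP}\le\binom s2$. By (1), all these estimates are equalities.

**(b)** Take disjoint $d$-sets $V_1,\dots,V_4$ and three further vertices $w_1,w_2,w_3$. Let $G$ be the union of the cliques $V_i\cup V_{i+1}\cup\{w_i\}$ for $i=1,2,3$. Then $M\ge4d$.

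Start with $V_1\cup V_2$ blue. For $i=1,2,3$ in turn, one vertex of $V_i$ forces $w_i$. If $i\le2$, the other $d$ vertices of $V_i\cup\{w_i\}$ then hop to $V_{i+2}$. Hence $\xi\le2d$.

The set $L=V_1\cup\dots\cup V_4$ is a zero forcing set. In the order $V_2,V_3,V_1,V_4$, each vertex has at most $d$ later non-neighbours in $L$. So $Z_{\rm loc}\le d$. By (2), all these estimates are equalities.

**(c)** Let $Q_1,\dots,Q_s$ be any graphs with at least two vertices and $Z_{\rm SAP}(Q_i)=0$. Let $P_i$ be a single edge $x_iy_i$. Let $G$ be the join of the $s$ disjoint unions $Q_i\sqcup P_i$.

Every vertex outside $Q_i$ is adjacent to all or none of $Q_i$. So the moves that colour the non-edges of $Q_i$ remain legal in $G$. Make these moves, and visit the vertices of the graphs $Q_i$ first. At $u\in Q_i$, colour $ux_i$ by hand; then (T) colours $uy_i$. Thus $Z_{\rm loc}(G)\le1$ and $Z_*(G)\le2$.

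For the lower bounds, choose a nowhere-zero vector $f$ that sums to zero on each $Q_i$ and on each $P_i$. Define $A\in\mathcal S(G)$ to be the Laplacian on each factor $Q_i\sqcup P_i$, with $a_{uu'}=f_uf_{u'}$ between different factors. All $\mathbf 1_{Q_i}$ and $\mathbf 1_{P_i}$ are null vectors of $A$, so
$$\mathbf 1_{Q_i}\mathbf 1_{P_i}^T+\mathbf 1_{P_i}\mathbf 1_{Q_i}^T\in W(A).$$
By Lemma 4, every forcing set contains a non-edge between $Q_i$ and $P_i$, for each $i$. Hence $Z_{\rm SAP}(G)\ge s$ and $Z_{\rm vc}(G)\ge s$.

If each $Q_i=K_2$, then $G$ has $4s$ vertices. One non-edge in each factor then forms a forcing set, so $Z_{\rm SAP}(G)=s$. ∎

## 6. Proof of Theorem 3

### Parts (a) and (b)

Let $A\in\mathcal S(G)$ have the SAP and nullity $k=\xi(G)$. With $v$ last, write
$$A=\begin{pmatrix}A_0&b\\ b^T&\alpha\end{pmatrix}.$$
Let $N=\ker A_0$ and $W=W(A_0)$, and let $p$ be the orthogonal projection of $b$ onto $N$.

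For $X\in W$ we have $Xb=Xp$. If this vector is zero, then $X\oplus0\in W(A)=0$. Hence
$$X\mapsto Xp\ \text{ is an injective map }W\to N.\tag{4}$$

If $p=0$, then $W=0$. Since $\dim N\ge k-1$, we get $\xi(G-v)\ge k-1$.

Assume $p\ne0$. Projecting the equation $A_0x+tb=0$ onto $N$ gives $t=0$. So $\ker A=(N\cap p^\perp)\oplus0$, and $\dim N=k+1$. Rescale $p$ to unit length. By (4) and Lemma 5, every symmetric matrix $S\perp W$ with $p\in\operatorname{range}S\subseteq N$ gives
$$\xi(G-v)\ge k+1-\operatorname{rank}S.\tag{5}$$

*Case 1: $\dim W\le k$.* Choose a nonzero $q\in N$ orthogonal to $Wp$. Then $S=pq^T+qp^T$ is orthogonal to $W$ and has range $\operatorname{span}(p,q)$. By (5), $\xi(G-v)\ge k-1$.

*Case 2: $\dim W=k+1$.* Now the map (4) is bijective. Hence every linear functional on $W$ has the form $\langle\,\cdot\,,pq^T+qp^T\rangle$ for a unique $q\in N$.

Extend $p$ to an orthonormal basis $p,z_1,\dots,z_k$ of $N$. Choose $q_i\in N$ such that
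$$S_i=z_iz_i^T+pq_i^T+q_ip^T\perp W.$$
The projection $\Pi=pp^T+\sum z_iz_i^T$ is also orthogonal to $W$, because $\langle X,\Pi\rangle=\operatorname{tr}X=0$. Applying uniqueness to $\sum S_i-\Pi$ gives
$$\sum_i q_i=\tfrac12\,p.\tag{6}$$

Suppose $p\notin\operatorname{range}S_i$. Then some $x\in\ker S_i$ has $p^Tx=1$. Put $\lambda_i=z_i^Tx$. The equation $x^TS_ix=0$ gives $q_i^Tx=-\lambda_i^2/2$, and then $S_ix=0$ gives
$$q_i=-\lambda_iz_i+\tfrac12\lambda_i^2\,p.$$
If this happened for every $i$, the $z_i$-coordinates of (6) would force all $\lambda_i=0$. Then all $q_i=0$, contradicting (6).

So $p\in\operatorname{range}S_i$ for some $i$. Since $\operatorname{rank}S_i\le3$, inequality (5) gives $\xi(G-v)\ge k-2$. This proves (a).

Equality $\xi(G-v)=k-2$ is possible only in Case 2. It then implies
$$Z_{\rm SAP}(G-v)\ge\dim W=k+1=\xi(G-v)+3,$$
which proves (b).

### Part (c)

Partition a $k$-set $C$ into nonempty parts $C_1,C_2,C_3$. Take three further disjoint pairs $P_i=\{a_i,a_i'\}$. Let $H$ be the union of the three cliques
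$$Q_i=P_i\cup(C\setminus C_i),\qquad i=1,2,3.$$
The set $C$ is a clique of $H$. For $k=3$, the graph $H$ consists of three copies of $K_4$, one on each side of a triangle.

Let $L=C\cup\{a_1,a_2,a_3\}$. Obtain $G$ from $H$ by adding a vertex $v$ with neighbourhood $L$.

**Claim 1: $\xi(G)\ge k+2$.** Let
$$A=\begin{pmatrix}\sum_i\mathbf 1_{Q_i}\mathbf 1_{Q_i}^T&\mathbf 1_L\\ \mathbf 1_L^T&0\end{pmatrix}\in\mathcal S(G).$$
This matrix has order $k+7$ and rank at most $5$, so it suffices to check the SAP.

Rows $a_i'$, $a_i$ and $v$ show that every null vector $x$ satisfies
$$\sum_{u\in Q_i}x_u=0,\qquad x_v=0,\qquad\sum_{u\in L}x_u=0.$$
In particular, a null vector that vanishes on $L$ is zero.

Let $X\in W(A)$. Each column of the principal submatrix $X[L]$ sums to zero. The only non-neighbour in $L$ of a vertex $c\in C_i$ is $a_i$, so $X_{ca_i}=0$. The columns $a_1,a_2,a_3$ now give
$$X_{a_1a_2}+X_{a_1a_3}=X_{a_1a_2}+X_{a_2a_3}=X_{a_1a_3}+X_{a_2a_3}=0.$$
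Thus $X[L]=0$. The columns of $X$ indexed by $L$ are therefore null vectors vanishing on $L$, so they are zero. By symmetry every column of $X$ vanishes on $L$, and so $X=0$.

**Claim 2: $\xi(H)\le k$.** Suppose that $A\in\mathcal S(H)$ has the SAP and nullity at least $k+1$.

Call two nonzero vectors *separated* if their supports are disjoint and no edge joins them. The matrix $A$ has no separated null vectors $x,y$, since otherwise $0\ne xy^T+yx^T\in W(A)$.

List $P_1,P_2,P_3$ before $C$, and write
$$A=\begin{pmatrix}D&E^T\\E&F\end{pmatrix},\qquad D=D_1\oplus D_2\oplus D_3.$$
Each $D_i$ is a nonzero $2\times2$ matrix, so $s=\dim\ker D\le3$. Put $r=\dim E(\ker D)$.

The null vectors of $A$ that vanish on $C$ form a space of dimension $s-r$. Any null vector $(y,x)$ satisfies $Dy+E^Tx=0$, so its restriction $x$ to $C$ is orthogonal to $E(\ker D)$. Therefore
$$k+1\le\operatorname{null}A\le(s-r)+(k-r).$$
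So either $r=0$ and $s\ge1$, or $r=1$ and $s=3$.

*Suppose $r=0$.* Every vector in $\ker D_i$, extended by zeros, is a null vector of $A$. As there are no separated null vectors, $s=1$. Say $y$ spans $\ker D_1$.

Since $\operatorname{null}A\ge k+1$, the restriction map $\ker A\to\mathbb R^C$ is onto. Choose $c\in C_1$ and a null vector $x$ with $x|_C=e_c$. The vertex $c$ has no neighbour in $P_1$, so $D_1(x|_{P_1})=0$. After subtracting a multiple of $y$, we may assume $x|_{P_1}=0$. Now $x$ is supported in $\{c\}\cup P_2\cup P_3$ and $y$ is supported in $P_1$. They are separated, a contradiction.

*Suppose $r=1$ and $s=3$.* Let $y_i$ span $\ker D_i$, extended by zeros. The three vectors $Ey_i$ lie on one line, and $Ey_i$ vanishes on $C_i$. They cannot all be nonzero, since each would then vanish on $C_1\cup C_2\cup C_3=C$. Say $Ey_1=0$.

Some nonzero combination $y$ of $y_2$ and $y_3$ also has $Ey=0$. Then $y_1$ and $y$ are null vectors of $A$ supported in $P_1$ and in $P_2\cup P_3$. They are separated, a contradiction. This proves Claim 2.

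The two claims and part (a) give $\xi(H)=k$ and $\xi(G)=k+2$. Part (b) then gives $Z_{\rm SAP}(H)\ge k+3$. Finally, $L$ is a zero forcing set of $H$ containing exactly $k+3$ non-edges, so $Z_{\rm SAP}(H)=k+3$ by Lemma 9. ∎
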